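\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hyp}{\mathbb H}
\newcommand{\mc}{\mathcal}

\title{A short classification of the hyperbolic actions of solvable
Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Abbott and Rasmussen's classification of the cobounded
actions of $BS(1,n)$ on hyperbolic metric spaces. One application of the Morse
lemma shows that geometric series with bounded coefficients are uniformly
bounded. B\'ezout's identity and the density of $\Z[1/n]$ in $\R$ then determine
the action. The proof needs neither confining subsets nor $n$--adic completions.
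\end{abstract}

\section{Introduction}

For $n\geq 2$, the Baumslag--Solitar group
$BS(1,n)=\langle a,t\mid tat^{-1}=a^n\rangle$ is the group of affine maps
$z\mapsto n^kz+x$ with $k\in\Z$ and $x\in H:=\Z[1/n]$. This formula gives an
action on the upper half-plane $\hyp^2$. The group also acts on several trees.
Let $P$ be the set of primes dividing $n$. For $V\subseteq P$, let $R_V$ be the
ring of elements of $H$ whose denominators are divisible by no prime in $V$.
Then $BS(1,n)$ is an ascending HNN extension of $R_V$, with a Bass--Serre tree
$T_V$. The tree $T_\emptyset$ is a line, and $T_P$ is the usual
$(n+1)$--regular tree.

Abbott and Rasmussen \cite{AR} proved that these actions and the action on a
point account for all cobounded actions of $BS(1,n)$ on hyperbolic spaces. The
purpose of this note is to prove their theorem more simply.

\subsection{Hyperbolic structures and the main theorem}

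Up to coarsely equivariant quasi-isometry, the cobounded actions of a group $G$
on hyperbolic spaces form a poset $\mc H(G)$, introduced by
Abbott--Balasubramanya--Osin \cite{ABO}. Its elements are called
\emph{hyperbolic structures}; see Section~\ref{sec:background} for definitions.
Let $\mc K_n$ be the set of nonempty subsets of $P$, ordered by inclusion.

\begin{thm}[Abbott--Rasmussen]\label{thm:main}
Let $n\geq2$. The poset $\mc H(BS(1,n))$ consists of the following elements.
\begin{enumerate}[(1)]
\item One elliptic structure, given by the action on a point.
\item One lineal structure, given by the action on $T_\emptyset$. It dominates
the elliptic structure.
\item The quasi-parabolic structures, each of which dominates the lineal one.
They form a copy of $\mc K_n$, given by the trees $T_V$ with $V\neq\emptyset$,
together with one more structure, given by $\hyp^2$, which is incomparable to
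every element of that copy.
\end{enumerate}
\end{thm}

\subsection{About the proof}

A hyperbolic structure is determined by which subsets of the group have bounded
orbits, and the problem quickly reduces to finding the bounded subsets of $H$.
If $H$ itself is unbounded, we show that for one of the ratios $s=n$ or $s=1/n$,
\begin{center}
\emph{the sums $b_0+sb_1+\dots+s^{m-1}b_{m-1}$ remain bounded, uniformly in $m$,\\
when the $b_i$ range over any bounded set $B$.}
\end{center}
The reason is that adding the terms one at a time traces out a quasi-geodesic.

Expanding in base $n$, we may therefore multiply a bounded set by all integers
at once (if $s=n$), or by all of $H\cap[-1,1]$ at once (if $s=1/n$), and it
stays bounded. In the first case, a bounded set with arbitrarily large powers
of $p$ in its denominators makes all of $\Z[1/p]$ bounded. This leads to the
trees. In the second case, a bounded set containing arbitrarily large real
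numbers would make all of $H$ bounded. This leads to $\hyp^2$. The partial
order is then read off from the bounded sets.

\subsection{Results in the literature}

The proof in \cite{AR} translates actions into the \emph{confining subsets} of
Caprace--Cornulier--Monod--Tessera \cite{CCMT}. Most of its work goes into
matching one family of confining subsets with ideals of the $n$--adic integers,
through digit computations and a compactness argument.
Abbott--Balasubramanya--Rasmussen \cite{ABR} give a second derivation, as an
application of their classification for a class of abelian-by-cyclic groups.
That classification rests on confining subsets, ideals in completions,
factorization in $\Z[[x]]$, and invariant subspaces. Caplinger \cite{Cap}
obtains the two-branched shape of the poset for groups acting geometrically and
positively on horocyclic products, but does not compute the branches.

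Several of our ingredients come from this earlier work. The model actions are
those of \cite{AR}, and Lemma~\ref{lem:height} collects standard arguments used
there and in \cite{ABO,CCMT}. Fellow-travelling of rays towards the fixed point
is also how confining subsets are produced in \cite{CCMT,AR}. The boundedness
of $\Z$ or of $H\cap[-1,1]$ is proved in \cite[Section~3]{AR} by inductions on
base $n$ expansions. The simplification here is to obtain such a bound directly
from the geometry, and for \emph{every} bounded set of coefficients. This is
what makes the passage through ideals unnecessary. We use no result of
\cite{AR,ABR,Cap}; the only outside inputs are the general facts stated in
Section~\ref{sec:background}.

\section{Background}\label{sec:background}

\subsection{Actions on hyperbolic spaces}

Let a group $G$ act by isometries on a geodesic space $X$ with $\delta$--slim
triangles, and fix $o\in X$. The space need not be proper. The action is
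\emph{cobounded} if some bounded neighborhood of $Go$ is all of $X$. A cobounded
action is \emph{elliptic} if $X$ is bounded, \emph{lineal} if $\partial X$ has
two points, and \emph{quasi-parabolic} if $\partial X$ is infinite and $G$ fixes
a point of it.

The stable length $\lambda(g)=\lim_{m\to\infty} d(o,g^mo)/m$ is invariant under
conjugation, and satisfies $\lambda(g^m)=|m|\lambda(g)$ and
$\lambda(g)\leq d(o,go)$. If $\lambda(g)>0$, then $g$ is \emph{loxodromic}. We
use three standard facts.

\begin{enumerate}[(A)]
\item \emph{Gromov's classification} (\cite{Gro}; see
\cite[Propositions~3.1 and~3.2]{CCMT}). An action with unbounded orbits and no
loxodromic element fixes exactly one point of $\partial X$, and is not
cobounded. A loxodromic element $g$ fixes exactly two points of $\partial X$,
the limits of $g^jo$ as $j\to\pm\infty$.

\item \emph{The Busemann character}
(\cite[Lemma~3.8 and Corollary~3.9]{CCMT}). Suppose that $G$ is amenable and
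fixes $\xi\in\partial X$, and let $y_i\to\xi$. Then
\[
\beta(g)=\lim_{m\to\infty}\frac1m\,
\limsup_{i\to\infty}\bigl(d(g^mo,y_i)-d(o,y_i)\bigr)
\]
is a homomorphism $G\to\R$ which is nonzero exactly on the loxodromic elements.
By the triangle inequality, $|\beta(g)|\leq d(o,go)$.

\item \emph{The Morse lemma} (\cite[Theorem~III.H.1.7]{BH}). Call a sequence
$(z_j)$, indexed by an interval of $\Z$, a \emph{$(c,L)$--quasi-geodesic} if
$c|i-j|\leq d(z_i,z_j)\leq L|i-j|$ for all $i,j$, where $c,L>0$. There is
$M_0=M_0(c,L,\delta)$ such that every finite $(c,L)$--quasi-geodesic is within
Hausdorff distance $M_0$ of any geodesic joining its endpoints.
\end{enumerate}

We need the usual version of (C) for rays. Since $X$ may not be proper, we
include the deduction.

\begin{lem}\label{lem:rays}
If two $(c,L)$--quasi-geodesic rays start at the same point and converge to the
same point of $\partial X$, then each lies in the closed $M$--neighborhood of
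the other, where $M=2M_0+\delta$.
\end{lem}

\begin{proof}
Let $w$ be the initial point and $z$ a point of one ray. Choose $y$ beyond $z$
on that ray, and $y'$ on the other, so that the Gromov product $(y|y')_w$
exceeds $d(w,z)+M_0+\delta$. By (C) and slimness, $z$ is within $M_0+\delta$ of
$[y,y']$ or of $[w,y']$. The former is impossible, because
$d(w,[y,y'])\geq(y|y')_w$. Now apply (C) to $[w,y']$.
\end{proof}

\subsection{Hyperbolic structures}

Let $S$ be a generating set of $G$, possibly infinite, with word norm
$\|\cdot\|_S$ and Cayley graph $\Gamma(G,S)$. Call a subset of $G$
\emph{$S$--bounded} if $\|\cdot\|_S$ is bounded on it. Following \cite{ABO}, say
that $S$ \emph{dominates} $S'$ if $S$ is $S'$--bounded, and write $[S]$ for the
class of $S$ under mutual domination. The poset $\mc H(G)$ consists of the
classes $[S]$ with $\Gamma(G,S)$ hyperbolic, where $[S']\preccurlyeq[S]$ if $S$
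dominates $S'$. The triangle inequality gives
\begin{equation}\label{eqn:order}
[S']\preccurlyeq[S]\quad\iff\quad
\text{every $S$--bounded set is $S'$--bounded.}
\end{equation}
In particular, a structure is determined by its bounded sets. The only elliptic
structure is $[G]$, and it is the least element of $\mc H(G)$.

Given a cobounded action of $G$ on a hyperbolic space $X$, the Schwarz--Milnor
lemma \cite[Lemma~3.11]{ABO} provides a generating set $S$ for which
$g\mapsto go$ is a quasi-isometry from $\Gamma(G,S)$ to $X$. The action thus
defines a structure $[S]$ of the same type, and $A\subseteq G$ is $S$--bounded
exactly when $Ao$ is bounded.

\subsection{The group $BS(1,n)$}

From now on $G=BS(1,n)$, which is solvable and hence amenable. We identify
$x\in H$ with the translation $a^x\in G$, so that $a^xa^y=a^{x+y}$ and
$ta^xt^{-1}=a^{nx}$. Each $g\in G$ is uniquely of the form
\[
g=a^{h(g)}t^{\tau(g)},\qquad h(g)\in H,\quad \tau(g)\in\Z,
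\]
and $\tau$ is a homomorphism with kernel $H$. For $B,B'\subseteq H$, we write
$B+B'$ for the set of sums $b+b'$, and $B\cdot B'$ for the set of products $bb'$
in the ring $H$.

Let $|\cdot|_\infty$ and $|\cdot|_p$ be the real and $p$--adic absolute values.
For $V\subseteq P$, partial fractions give
\begin{equation}\label{eqn:ring}
R_V=\{x\in H : |x|_p\leq1\text{ for all }p\in V\}
=\Z+\sum_{p\in P\setminus V}\Z[1/p].
\end{equation}
Since $|n|_p<1$ for $p\in P$, every $B\subseteq H$ satisfies
\begin{equation}\label{eqn:padic}
|\cdot|_p\text{ is bounded on $B$ for all }p\in V
\quad\iff\quad B\subseteq n^{-N}R_V\text{ for some }N\geq0.
\end{equation}
Finally, for $V\subseteq P\cup\{\infty\}$, set
\[
\mc B_V=\{A\subseteq G : \tau(A)\text{ is finite, and $|\cdot|_v$ is bounded on
$h(A)$ for all }v\in V\}.
\]

\section{Bounded subsets of $H$}

Fix a non-elliptic structure $[S]\in\mc H(G)$. Let $X=\Gamma(G,S)$, $o=1$, and
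$\|\cdot\|=\|\cdot\|_S$. If $B,B'\subseteq H$ are $S$--bounded, then so are
$-B$, $B\cup B'$, $B+B'$, and $n^kB=t^kBt^{-k}$ for each $k\in\Z$. The goal of
this section is the following.

\begin{prop}\label{prop:classify}
The family of $S$--bounded subsets of $G$ is $\mc B_V$, where either
$V\subseteq P$ or $V=\{\infty\}$.
\end{prop}

\begin{lem}\label{lem:height}
There is $c>0$ such that $\|g\|\geq c|\tau(g)|$ for all $g\in G$. Moreover, if
$H$ is not $S$--bounded, then there is $u\in\{t,t^{-1}\}$ such that $u^j$
converges, as $j\to-\infty$, to a point $\xi\in\partial X$ fixed by $G$.
\end{lem}

\begin{proof}
By (A), $G$ contains a loxodromic element. On the other hand $H$ contains none,
because $a^x$ is conjugate to its $n$th power, which forces $\lambda(a^x)=0$.

If $H$ is $S$--bounded, then $\|g\|-\|t^{\tau(g)}\|$ is a bounded function of
$g$. Applying this to the powers of $g$ gives $\lambda(g)=\lambda(t)|\tau(g)|$.
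Hence $\lambda(t)>0$, and we take $c=\lambda(t)$.

Otherwise, by (A), $H$ fixes exactly one point $\xi\in\partial X$. Since $H$ is
normal, $G$ fixes $\xi$. The character $\beta$ in (B) is nonzero and vanishes on
$H$, so $\beta=\beta(t)\tau$ with $\beta(t)\neq0$. Take $c=|\beta(t)|$. As $t$
is loxodromic and fixes $\xi$, (A) provides $u$.
\end{proof}

It follows that $A\subseteq G$ is $S$--bounded if and only if $\tau(A)$ is
finite and $h(A)$ is $S$--bounded. If $H$ is $S$--bounded, this proves
Proposition~\ref{prop:classify} with $V=\emptyset$. For the rest of the section
we assume that $H$ is not $S$--bounded, and it remains to describe the
$S$--bounded subsets of $H$. Define $s\in\{n,1/n\}$ by $ua^xu^{-1}=a^{sx}$.

\subsection{Geometric series}

\begin{lem}\label{lem:series}
If $B\subseteq H$ is $S$--bounded, then so is
\[
\Sigma(B)=\{b_0+sb_1+\dots+s^{m-1}b_{m-1} : m\geq1,\ b_i\in B\}.
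\]
\end{lem}

\begin{proof}
Let $x=\sum_{0\leq i<m}s^ib_i\in\Sigma(B)$. For each integer $j\leq m$, let
$x_j=\sum_{0\leq i<j}s^ib_i$, so that $x_m=x$ and $x_j=0$ for $j\leq 0$.
Consider the two rays
\[
z_j=a^{x_j}u^j,\qquad z'_j=a^{x}u^j\qquad(j=m,\,m-1,\,m-2,\dots).
\]
They start at the same point $a^xu^m$. As $j\to-\infty$, the first converges to
$\xi$ and the second to $a^x\xi=\xi$.

For $0\leq j<m$ we have $z_j^{-1}z_{j+1}=u^{-j}a^{s^jb_j}u^{j+1}=a^{b_j}u$.
Every other step of either ray equals $u$. So all steps have length at most
$L=\|u\|+\sup_{b\in B}\|a^b\|$. Since $\tau(z_j)=\tau(z'_j)=j\tau(u)$,
Lemma~\ref{lem:height} shows that both rays are $(c,L)$--quasi-geodesics.

By Lemma~\ref{lem:rays}, the point $z'_0=a^x$ is within $M=M(c,L,\delta)$ of
some $z_j$. Lemma~\ref{lem:height} gives $c|j|\leq d(z'_0,z_j)\leq M$. As
$z_0=1$, we conclude that
\[
\|a^x\|\leq d(z_0,z_j)+M\leq LM/c+M,
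\]
a bound that does not depend on $x$.
\end{proof}

Set $O=\Z$ if $s=n$, and $O=H\cap[-1,1]$ if $s=1/n$.

\begin{cor}\label{cor:multiply}
The set $O$ is $S$--bounded, and so is $O\cdot B$ for every $S$--bounded
$B\subseteq H$.
\end{cor}

\begin{proof}
Let $D=\{d\in\Z:|d|<n\}$. Base $n$ expansion gives $O\subseteq\Sigma(D)$, and
hence $O\cdot B\subseteq\Sigma(D\cdot B)$. Since $D$ is a finite set of
integers, $D$ and $D\cdot B$ are $S$--bounded. Apply Lemma~\ref{lem:series}.
\end{proof}

\subsection{The case $s=n$}

\begin{lem}\label{lem:finite}
Suppose $s=n$, and let $V$ be the set of $p\in P$ for which $\Z[1/p]$ is not
$S$--bounded. Then $B\subseteq H$ is $S$--bounded if and only if $|\cdot|_p$ is
bounded on $B$ for all $p\in V$.
\end{lem}

\begin{proof}
By \eqref{eqn:ring}, $R_V$ is a finite sum of $S$--bounded sets. So each
$n^{-N}R_V$ is $S$--bounded, and \eqref{eqn:padic} gives the ``if'' direction.

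Conversely, let $B$ be $S$--bounded, and suppose that $|\cdot|_p$ is unbounded
on $B$ for some $p\in P$. For every $j\geq0$, some $b\in B$ has its denominator
$q$, in lowest terms, divisible by $p^j$. By B\'ezout's identity,
$\Z b+\Z=q^{-1}\Z\supseteq p^{-j}\Z$. Thus $\Z[1/p]\subseteq O\cdot B+O$, which
is $S$--bounded by Corollary~\ref{cor:multiply}. Hence $p\notin V$.
\end{proof}

\subsection{The case $s=1/n$}

\begin{lem}\label{lem:infinite}
Suppose $s=1/n$. Then $B\subseteq H$ is $S$--bounded if and only if
$|\cdot|_\infty$ is bounded on $B$.
\end{lem}

\begin{proof}
If $|\cdot|_\infty$ is bounded on $B$, then $B$ lies in some $n^NO$, which is
$S$--bounded.

Conversely, let $B$ be $S$--bounded, and suppose that $|\cdot|_\infty$ is
unbounded on $B$. Given $x\in H$, choose $b\in B$ with $|b|_\infty>|x|_\infty$.
Since $O$ is dense in $[-1,1]$, some $r\in O$ is close enough to $x/b$ that
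$|x-rb|_\infty\leq1$, that is, $x-rb\in O$. Thus $H=O\cdot B+O$. By
Corollary~\ref{cor:multiply}, $H$ is $S$--bounded, contrary to our assumption.
\end{proof}

Lemmas~\ref{lem:finite} and~\ref{lem:infinite} complete the proof of
Proposition~\ref{prop:classify}.

\section{Hyperbolic structures of $BS(1,n)$}

\subsection{The actions on trees and on $\hyp^2$}

We now check that every family in Proposition~\ref{prop:classify} occurs.

\begin{lem}\label{lem:trees}
For $V\subseteq P$, the action on $T_V$ defines a hyperbolic structure
$\sigma_V$ whose family of bounded sets is $\mc B_V$. It is lineal if
$V=\emptyset$, and quasi-parabolic otherwise.
\end{lem}

\begin{proof}
Write $R=R_V$. Concretely, the vertices of $T_V$ are the pairs $(j,y+n^jR)$ with
$j\in\Z$ and $y\in H$, and each is joined by an edge to its \emph{parent}
$(j-1,y+n^{j-1}R)$. Any two vertices have a common ancestor, because
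$H=\bigcup_jn^jR$. There is no embedded cycle, since a vertex on it with $j$
maximal would have two parents. So $T_V$ is a tree. The action
\[
a^xt^k\cdot(j,\,y+n^jR)=(j+k,\;x+n^ky+n^{j+k}R)
\]
is transitive on vertices and preserves parents. It therefore fixes the end
reached by passing repeatedly to parents. Every vertex has valence $1+[R:nR]$.
This equals $2$ if $V=\emptyset$, and is at least $3$ otherwise, since then
$1\notin nR$. This determines the type of the action.

Let $o=(0,R)$. Then $d(o,a^xt^ko)=k-2i$, where $i$ is the largest integer with
$i\leq\min\{0,k\}$ and $x\in n^iR$. If this distance is at most an integer $N$,
then $|k|\leq N$ and $x\in n^{-N}R$. Conversely, these two conditions bound the
distance by $3N$. By \eqref{eqn:padic}, the family of bounded sets is $\mc B_V$.
\end{proof}

\begin{lem}\label{lem:plane}
The action on $\hyp^2$ defines a quasi-parabolic structure
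$\sigma_{\{\infty\}}$ whose family of bounded sets is $\mc B_{\{\infty\}}$.
\end{lem}

\begin{proof}
The action $a^xt^k\cdot z=n^kz+x$ fixes $\infty$. The orbit of $o=\sqrt{-1}$ is
dense in each horocycle $\operatorname{Im}z=n^k$, and consecutive horocycles are
at distance $\log n$, so the action is cobounded. The bounded sets are read off
from
\[
2\cosh d(o,a^xt^ko)=n^k+n^{-k}+n^{-k}x^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eqn:order}, Proposition~\ref{prop:classify}, and
Lemmas~\ref{lem:trees} and~\ref{lem:plane}, the non-elliptic structures are
exactly the $\sigma_V$ with $V\subseteq P$ or $V=\{\infty\}$. We claim that
\[
\sigma_W\preccurlyeq\sigma_V\quad\iff\quad W\subseteq V.
\]
By \eqref{eqn:order}, the left side means that $\mc B_V\subseteq\mc B_W$, which
clearly holds if $W\subseteq V$. Suppose instead that $w\in W\setminus V$. Let
$B=\Z$ if $w=\infty$, and $B=\{p^{-j}:j\geq0\}$ if $w=p$ is a prime. On $B$, the
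absolute value $|\cdot|_w$ is unbounded and all the others are at most $1$. So
$B\in\mc B_V\setminus\mc B_W$, which proves the claim.

Consequently the $\sigma_V$ are distinct. Those with
$\emptyset\neq V\subseteq P$ form a copy of $\mc K_n$, and
$\sigma_{\{\infty\}}$ is incomparable to each of them. These are the
quasi-parabolic structures. They all dominate the unique lineal structure
$\sigma_\emptyset$, which dominates the unique elliptic structure $[G]$. \qed

\end{document}
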